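# A one-bubble proof of the Druet–Hebey theorem on electrostatic Klein–Gordon–Maxwell systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Druet and Hebey on existence and a priori bounds for electrostatic Klein–Gordon–Maxwell systems on closed 3-manifolds, including the critical case. We rescale once, at a global maximum, and estimate the solution from below using Green's formula and the convexity of $s^5$. No other concentration point is examined, and neither a Pohozaev identity nor a decay estimate from above is needed. Existence follows from the same estimate.

## 1. Introduction

Let $(M,g)$ be a smooth, closed, connected Riemannian 3-manifold with distance $d$ and scalar curvature $S_g$. We write $\Delta=-\operatorname{div}\nabla$, both on $M$ and on $\mathbb R^3$. Fix a smooth function $a>0$ and numbers $q>0$, $\lambda\ge0$, $p\in(2,6]$. Put $\omega_a=\sqrt{\min a}$. The system with phase $\omega$ is

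$$
\begin{cases}
\Delta u+au=u^{p-1}+\omega^2(1-qv)^2u,\\
\Delta v+(\lambda+q^2u^2)v=qu^2 .
\end{cases}\tag{1}
$$

**Theorem** (Druet–Hebey [7, Theorem 0.1]). *Let $|\omega|<\omega_a$. If $p=6$, assume that*

$$a\le k\lambda\omega^2+\tfrac18S_g\quad\text{on }M,\qquad\text{for some }k>0\text{ with }k\lambda<1.\tag{2}$$

*Then the following hold, for every $\theta\in(0,1)$.*

1. *System (1) has a smooth solution with $u,v>0$.*
2. *If $p<6$, the smooth positive solutions with phase $\tau$ are bounded in $C^{2,\theta}\times C^{2,\theta}$, uniformly for $|\tau|<\omega_a$.*
3. *Let $p=6$. If $(M,g)$ is conformally diffeomorphic to the round sphere and $\omega\lambda=0$, assume also that (2) is strict at some point. Then the same bound holds uniformly for $|\omega|\le|\tau|<\omega_a$.*

We call the data *exceptional* if they are excluded in part 3. This means that $p=6$, $(M,g)$ is conformally round, $\omega\lambda=0$ and $a\equiv S_g/8$.

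### Previous work

The main difficulty is part 3. Its case $\omega=0$, $a=S_g/8$ is the compactness theorem for the three-dimensional Yamabe equation, due to Schoen and to Li and Zhu [16]; see the survey [3].

The proofs of these results known to me follow Schoen's scheme:

- select all the concentration points;
- prove sharp upper bounds near isolated simple ones;
- use a Pohozaev identity to show that all of them are isolated and simple;
- use the identity again to contradict the positive mass theorem.

Druet and Hebey [7] carry this out for bounded potentials, importing several estimates from [8]. Li and Zhang [15] obtain the bound on $\sup u\cdot\inf u$ by moving spheres instead, but that bound alone does not exclude blow-up. Schoen's scheme remains in use in current work, for example [11].

Part 1 is proved in [7] by a separate argument. It uses the mountain pass lemma, subcritical approximation, two families of test functions and the sharp Sobolev inequality. For the four-dimensional system see [12], and for examples of blow-up see [13].

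### What is new

The theorem is that of [7]; the contribution here is the proof. Proposition 3 replaces all four steps of Schoen's scheme.

The idea is to measure only how far the solution falls *below* the bubble at its maximum. Everything else, including any other bubbles, enters Green's formula with a favourable sign. The resulting inequality (11) controls this deficit, bounds $\int u^5$, and gives the sign of the mass. The argument tolerates a nonnegative source term, so existence follows by a degree argument, with no variational analysis.

Several ingredients are borrowed.

- Normalizing the difference between a solution and a bubble, and passing to the linearized equation, is a device of Chen–Lin [5] and Marques [17]. They apply it after proving a sharp upper bound. We avoid that bound through Lemma 2, a one-sided form of the classical nondegeneracy of the bubble [2, 18].
- The elimination of $v$ is due to Benci and Fortunato [1].
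- The observation that $v\to0$ under blow-up when $\lambda>0$ ("phase compensation") is from [7].
- The degree argument is that of de Figueiredo, Lions and Nussbaum [6]. For degree theory for Yamabe-type equations see [16].

### Results quoted

We use linear elliptic theory [10], the Leray–Schauder degree, and the following two classical results, both also used in [7]. Put

$$U(x)=\bigl(1+|x|^2/3\bigr)^{-1/2},\qquad x\in\mathbb R^3 .$$

**(L)** (Gidas–Spruck [9], Caffarelli–Gidas–Spruck [4].) *If $2<p\le6$ and $V\in C^2(\mathbb R^3)$ satisfies $\Delta V=V^{p-1}$ and $0\le V\le V(0)=1$, then $p=6$ and $V=U$.*

For smooth $h>0$, write the Green function of $\Delta+h$ as

$$G_h(x,y)=\frac1{4\pi d(x,y)}+R_h(x,y).$$

The function $R_h$ is continuous on $M\times M$ (Lemma 1). The *mass* is $m_h(x)=R_h(x,x)$.

**(PM)** (Positive mass theorem of Schoen–Yau [20], in the form used in [19]; see also [14].) *If $S_g>0$, then $m_{S_g/8}\ge0$ on $M$. If $m_{S_g/8}$ vanishes at some point, then $(M,g)$ is conformally diffeomorphic to the round sphere.*

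## 2. Two linear lemmas

The first lemma is standard. We include its proof for completeness.

**Lemma 1.** *Let $h,h'>0$ be smooth. Then $G_h>0$, and $R_h$ is continuous on $M\times M$. Moreover:*

*(a) If $h\le h'$ and $h\not\equiv h'$, then $R_h>R_{h'}$ everywhere.*

*(b) If $\Lambda^{-1}\le h,h'\le\Lambda$, then, with $C=C(M,g,\Lambda)$,*

$$|R_h|\le C,\qquad C^{-1}\le G_h\le C/d,\qquad |R_h-R_{h'}|\le C\|h-h'\|_{L^1}^{1/5}.$$

*Proof.* Let $r=d(x,\cdot)$ and $H_x=\chi(r)/(4\pi r)$, where $\chi$ is a cutoff with small support that equals $1$ near $0$. Since $\Delta r=-2/r+O(r)$, we have $(\Delta+h)H_x=\delta_x+E_x$, where $E_x(y)$ is continuous off the diagonal and is $O(1/d(x,y))$. Hence $x\mapsto E_x$ is continuous into $L^2$. Now

$$G_h(x,\cdot)=H_x-(\Delta+h)^{-1}E_x,$$

and $(\Delta+h)^{-1}$ is bounded from $L^2$ to $W^{2,2}\subset C^0$. So $R_h$ is continuous. The strong maximum principle gives $G_h>0$, and therefore $\inf G_h>0$.

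The resolvent identity reads

$$R_h(x,y)-R_{h'}(x,y)=\int_M G_h(x,z)\,(h'-h)(z)\,G_{h'}(z,y)\,dv_g(z).$$

It holds on all of $M\times M$ because both sides are continuous. This gives (a). In (b) it gives $R_\Lambda\le R_h\le R_{1/\Lambda}$, which yields the first two estimates. The third follows from Hölder's inequality with exponents $(\frac52,5,\frac52)$ and from $\|h-h'\|_{L^5}^5\le\Lambda^4\|h-h'\|_{L^1}$. ∎

**Lemma 2.** *Let $\phi\in C^\infty(\mathbb R^3)$ satisfy*

$$\Delta\phi=5U^4\phi,\qquad \phi\ge-1,\qquad \phi(0)=0,\qquad\nabla\phi(0)=0 .$$

*Then $\phi\equiv0$.*

*Proof.* Let $Y$ be a real spherical harmonic of degree $\ell$, and put $\zeta(r)=r\int_{S^2}\phi(r\xi)Y(\xi)\,d\xi$. It suffices to show that $\zeta\equiv0$. We have $\zeta=O(r^3)$ at $0$, and

$$r^2\zeta''=\bigl(\ell(\ell+1)-Q\bigr)\zeta,\qquad 0\le Q:=\frac{5r^2}{(1+r^2/3)^2}\le\frac{15}4 .$$

Suppose $\ell\le1$. Fix $\rho>0$ and let $N=\sup_{(0,\rho]}|\zeta|/r^3$. On $(0,\rho]$ we have $|\zeta''|\le4Nr$. Integrating twice gives $N\le\frac23N$, so $\zeta\equiv0$.

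In particular, $\phi$ has mean zero on every sphere centred at $0$. Since $|\phi|\le\phi+2$, the mean of $|\phi|$ on these spheres is at most $2$. Hence $\zeta=O(r)$ at infinity, for every $\ell$.

Suppose $\ell\ge2$ and $\zeta\not\equiv0$. The function $\zeta/r^2$ tends to $0$ at $0$ and at $\infty$. After replacing $Y$ by $-Y$ if necessary, it has a maximum $\eta>0$ at some $r_0>0$. Then $\zeta-\eta r^2$ has a maximum at $r_0$, so $\zeta''(r_0)\le2\eta$. But the equation gives $\zeta''(r_0)\ge(6-\frac{15}4)\eta>2\eta$, a contradiction. ∎

## 3. Blow-up at the maximum

From now on $c$ and $C$ denote positive constants independent of $n$ and of the points $x,y$.

### Rescaling

Suppose that smooth functions $u_n>0$ satisfy

$$|\Delta u_n-u_n^{p-1}|\le C(1+u_n),\qquad u_n(x_n)=\max_M u_n\to\infty .\tag{3}$$

Fix a small $\delta>0$ depending only on $(M,g)$, and identify $T_{x_n}M$ isometrically with $\mathbb R^3$. Set

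$$\mu_n=u_n(x_n)^{-(p-2)/2},\qquad \Omega_n=\{|x|\le\delta/\mu_n\},\qquad e_n(x)=\exp_{x_n}(\mu_nx),$$

$$g_n=\mu_n^{-2}e_n^*g,\qquad U_n=\frac{u_n\circ e_n}{u_n(x_n)} .$$

On $\Omega_n$ we have

$$(g_n)_{ij}=\delta_{ij}+O(\mu_n^2|x|^2),\qquad \partial (g_n)_{ij}=O(\mu_n^2|x|),\tag{4}$$

$$\Delta_{g_n}U_n=U_n^{p-1}+O(\mu_n^2),\qquad 0<U_n\le U_n(0)=1 .\tag{5}$$

By interior $W^{2,s}$ estimates, $(U_n)$ is precompact in $C^1_{\rm loc}(\mathbb R^3)$, and every limit satisfies the hypotheses of (L). Therefore

$$\text{(3) implies that }p=6\text{ and }U_n\to U\text{ in }C^1_{\rm loc}(\mathbb R^3).\tag{6}$$

### The main estimate

**Proposition 3.** *Let $h_n$ and $u_n>0$ be smooth functions on $M$ such that, for a fixed $\Lambda$,*

$$\Lambda^{-1}\le h_n\le\Lambda,\qquad 0\le\Delta u_n+h_nu_n-u_n^5\le\Lambda(1+u_n).$$

*Suppose that $u_n(x_n)=\max u_n\to\infty$ and $x_n\to x_\infty$. Then:*

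*(a) $\int_Mu_n^5\,dv_g\le C/\max u_n$.*

*(b) If $h_n\to b$ in $L^1$ with $b$ smooth, then $m_b(x_\infty)\le0$.*

*Proof.* Condition (3) holds with $p=6$. We use the notation above, so that $u_n(x_n)=\mu_n^{-1/2}$. Define

$$\sigma_n=\mu_n+\max_{\Omega_n}(U-U_n),\qquad \phi_n=\frac{U_n-U}{\sigma_n}.$$

Both $U_n$ and $U$ attain their maximum value $1$ at the origin. Hence $\sigma_n\ge\mu_n$, $\phi_n(0)=0$ and $\nabla\phi_n(0)=0$. By definition, $\phi_n\ge-1$ on $\Omega_n$.

**Step 1: $\phi_n\to0$ locally uniformly.** On any fixed ball, (4) gives $\Delta_{g_n}U=U^5+O(\mu_n^2)$. Subtracting this from (5) and using (6), we get on that ball

$$\Delta_{g_n}\phi_n=V_n\phi_n+O(\mu_n),\qquad V_n=\sum_{j=0}^4U_n^jU^{4-j}\to5U^4\ \text{ uniformly}.$$

Thus the function $\phi_n+2\ge1$ satisfies $|\Delta_{g_n}(\phi_n+2)|\le C(\phi_n+2)$ there, and it equals $2$ at the origin. By the linear Harnack inequality [10, Theorem 8.20], $(\phi_n)$ is locally bounded. By $W^{2,s}$ estimates it is precompact in $C^1_{\rm loc}$. Every limit satisfies the hypotheses of Lemma 2, and so is zero.

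**Step 2: a lower bound.** By convexity,

$$U_n^5\ge U^5+5U^4(U_n-U)\ge U^5-5\sigma_nU^4\quad\text{on }\Omega_n .$$

Define $f_n$ on $M$ by $f_n\circ e_n=\mu_n^{-5/2}(U^5-5\sigma_nU^4)$ on $\Omega_n$, and $f_n=0$ outside $e_n(\Omega_n)$. Then $u_n^5\ge f_n$ on all of $M$. Put

$$D_n=\int_M(u_n^5-f_n)\,dv_g\ge0 .$$

Since $\Delta u_n+h_nu_n\ge u_n^5$ and $G_{h_n}\ge c$, Green's formula gives

$$u_n(z)\ge\int_MG_{h_n}(z,\cdot)f_n\,dv_g+cD_n .$$

Take $z=e_n(x)$ with $x\in\Omega_n$, and multiply by $\mu_n^{1/2}$. This gives

$$U_n(x)\ge\int_{\Omega_n}K_n(x,y)\,(U^5-5\sigma_nU^4)(y)\,dy+c\mu_n^{1/2}D_n,\tag{7}$$

where

$$K_n(x,y)=\mu_nG_{h_n}(e_n(x),e_n(y))\,J_n(y),\qquad J_n(y)=\sqrt{\det g_n(y)}=1+O(\mu_n^2|y|^2).$$

We compare $K_n$ with the Newton kernel $\Gamma(x)=1/(4\pi|x|)$, for which

$$\Gamma*U^5=U,\qquad (\Gamma*U^4)(x)=\int_{\mathbb R^3}\frac{U^4(y)\,dy}{4\pi\max(|x|,|y|)}\le CU(x).\tag{8}$$

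The first identity holds because the difference of the two sides is harmonic and tends to $0$ at infinity. The second is Newton's formula for radial densities.

For $x,y\in\Omega_n$, (4) gives

$$\tfrac12|x-y|\le\mu_n^{-1}d(e_n(x),e_n(y))\le|x-y|\bigl(1+C\mu_n^2(|x|^2+|y|^2)\bigr).$$

The lower bound holds because $\delta$ is small. The upper bound comes from the $g_n$-length of the segment $[x,y]$. With Lemma 1(b) we obtain $0<K_n(x,y)\le C\Gamma(x-y)$ and

$$K_n(x,y)\ge\bigl(1-C\mu_n^2|y|^2-C\mu_n^2|x|^2\bigr)\Gamma(x-y)+\mu_nR_{h_n}(e_n(x),e_n(y))J_n(y).\tag{9}$$

We integrate (9) against $U^5$. Since $|y|U(y)\le\sqrt3$, we have $\mu_n^2|y|^2U^5\le C\mu_nU^4$ in $\Omega_n$, and $U^5\le C\mu_nU^4$ outside $\Omega_n$. So (8) gives

$$\int_{\Omega_n}\bigl(1-C\mu_n^2|y|^2\bigr)\Gamma(x-y)U^5(y)\,dy\ge U(x)-C\mu_nU(x).$$

The term containing $|x|^2$ costs at most $C\mu_n^2|x|^2U(x)\le C\mu_n^2|x|$. Hence

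$$\int_{\Omega_n}K_n(x,y)U^5(y)\,dy\ge U(x)+\mu_nA_n(x)-C\mu_nU(x),$$

where

$$A_n(x)=\int_{\Omega_n}R_{h_n}(e_n(x),e_n(y))\,J_n(y)\,U^5(y)\,dy-C\mu_n|x| .\tag{10}$$

By Lemma 1(b), $|A_n|\le C$ on $\Omega_n$. By (8), $\int_{\Omega_n}K_n(x,y)U^4(y)\,dy\le CU(x)$. Inserting these estimates in (7) and using $\mu_n\le\sigma_n$, we arrive at

$$\boxed{\,U_n(x)-U(x)\ \ge\ \mu_nA_n(x)-C\sigma_nU(x)+c\mu_n^{1/2}D_n\quad\text{for all }x\in\Omega_n.\,}\tag{11}$$

We now use (11) three times.

**Step 3: $\sigma_n=O(\mu_n)$.** Let $y_n$ maximize $U-U_n$ on the closed ball $\Omega_n$. At $y_n$, (11) gives

$$\sigma_n\le C\mu_n+C\sigma_nU(y_n).$$

Suppose that $\sigma_n/\mu_n\to\infty$ along a subsequence. Then $U(y_n)\ge c$ for large $n$, so $(y_n)$ is bounded. But $\phi_n(y_n)=-1+\mu_n/\sigma_n\to-1$, which contradicts Step 1.

**Step 4: proof of (a).** At $x=0$ the left side of (11) vanishes, so Step 3 gives $D_n\le C\mu_n^{1/2}$. Also

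$$\int_Mf_n\,dv_g\le\mu_n^{1/2}\int_{\Omega_n}U^5J_n\,dy\le C\mu_n^{1/2}.$$

Adding the two bounds proves (a).

**Step 5: proof of (b).** Fix $x\in\mathbb R^3$. Discard the term with $D_n\ge0$ in (11), divide by $\mu_n$, and let $n\to\infty$. The left side is $(\sigma_n/\mu_n)\phi_n(x)$, which tends to $0$ by Steps 1 and 3. By Lemma 1(b), $R_{h_n}\to R_b$ uniformly, so dominated convergence in (10) gives $A_n(x)\to m_b(x_\infty)\int_{\mathbb R^3} U^5$. Hence

$$m_b(x_\infty)\int_{\mathbb R^3}U^5\,dy\le CU(x),$$

with $C$ independent of $x$. Letting $|x|\to\infty$ proves (b). ∎

## 4. Proof of the theorem

### Eliminating $v$

Let $u\in C^0(M)$. If $\lambda=0$, put $\Phi(u)=1/q$. If $\lambda>0$, let $\Phi(u)$ be the unique solution $v$ of the second equation in (1). In that case the maximum principle gives $0\le\Phi(u)\le1/q$. Applied to

$$(\Delta+\lambda+q^2u^2)\bigl(\Phi(u)-\Phi(w)\bigr)=q(u^2-w^2)\bigl(1-q\Phi(w)\bigr),$$

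it also gives $\|\Phi(u)-\Phi(w)\|_\infty\le q\lambda^{-1}\|u^2-w^2\|_\infty$.

So for every $\lambda\ge0$, the map $\Phi:C^0\to C^0$ is continuous and $0\le\Phi\le1/q$. If $u$ is smooth and positive, then $\Phi(u)$ is the only solution of the second equation, and it is smooth and positive.

We study the first equation with an added constant source:

$$\Delta u+au=u^{p-1}+\tau^2\bigl(1-q\Phi(u)\bigr)^2u+t,\qquad t\ge0,\quad|\omega|\le|\tau|<\omega_a .\tag{12}$$

**Lemma 4.** *Assume the hypotheses of the theorem, and that the data are not exceptional. There is $C_0>0$ such that $t+\max u<C_0$ for all $t,\tau$ as in (12) and all smooth positive solutions $u$ of (12).*

*Proof.* At a minimum point of $u$ we have $\Delta u\le0$. Hence

$$t\le\sup_{s\ge0}\,(s\max a-s^{p-1})<\infty .$$

Suppose that there are solutions $(u_n,\tau_n,t_n)$ with $u_n(x_n)=\max u_n\to\infty$. We may assume that $x_n\to x_\infty$. Then (3) holds, so $p=6$ by (6). Put

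$$v_n=\Phi(u_n),\qquad h_n=a-\omega^2(1-qv_n)^2,\qquad b=\begin{cases}a&\text{if }\lambda=0,\\ a-\omega^2&\text{if }\lambda>0.\end{cases}$$

Note that $h_n$ is defined with $\omega$ rather than $\tau_n$. Thus $0<\omega_a^2-\omega^2\le h_n\le\max a$, and

$$\Delta u_n+h_nu_n-u_n^5=(\tau_n^2-\omega^2)(1-qv_n)^2u_n+t_n\in[0,\,C(1+u_n)] .$$

So Proposition 3 applies.

We claim that $h_n\to b$ in $L^1$. If $\lambda=0$, then $h_n=b$. If $\lambda>0$, then $0\le h_n-b\le2q\omega^2v_n$. Integrating the second equation in (1) and using Proposition 3(a) with Hölder's inequality gives

$$\lambda\int_Mv_n\,dv_g\le q\int_Mu_n^2\,dv_g\to0 .$$

This proves the claim. By Proposition 3(b), $m_b(x_\infty)\le0$.

On the other hand, (2) and $k\lambda<1$ give $0<b\le S_g/8$, with $b<S_g/8$ if $\omega\lambda\neq0$. By Lemma 1(a) and (PM),

$$0\ge m_b(x_\infty)\ge m_{S_g/8}(x_\infty)\ge0 .$$

So equality holds throughout. By the same two results, $b\equiv S_g/8$ and $(M,g)$ is conformally round. It follows that $\omega\lambda=0$ and $a=b=S_g/8$. The data are therefore exceptional, a contradiction. ∎

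### Parts 2 and 3

Apply Lemma 4 with $t=0$. For part 2 take $\omega=0$, which is allowed because (2) is not required when $p<6$. In both cases $u$ is uniformly bounded, and $0\le v\le1/q$. By the two equations and $W^{2,s}$ estimates, $u$ and $v$ are bounded in $C^1$. Then $\Delta u$ and $\Delta v$ are bounded in $C^1$, and Schauder estimates give the $C^{2,\theta}$ bounds.

### Part 1

If the data are exceptional, choose $u>0$ such that $u^4g$ is a round metric of scalar curvature $8$. Then $\Delta u+au=u^5$. Since $\omega\lambda=0$, we have $\omega(1-q\Phi(u))=0$. Hence $(u,\Phi(u))$ solves (1).

Otherwise, let $C_0$ be as in Lemma 4. Write $u_+=\max(u,0)$ and define

$$T_t(u)=(\Delta+a)^{-1}\Bigl[u_+^{p-1}+\omega^2\bigl(1-q\Phi(u)\bigr)^2u_++t\Bigr].$$

This is a continuous map $[0,C_0]\times C^0(M)\to C^0(M)$, compact on bounded sets. The bracket is nonnegative and $G_a>0$, so every nonzero fixed point of $T_t$ is positive. By bootstrapping in the two equations it is smooth, and it solves (12) with $\tau=\omega$.

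Let $B_r$ be the open ball of radius $r$ about $0$ in $C^0(M)$. By Lemma 4, no $T_t$ has a fixed point on $\partial B_{C_0}$. By Lemma 4 and $T_{C_0}(0)\ne0$, the map $T_{C_0}$ has no fixed point at all. Hence

$$\deg(I-T_0,B_{C_0},0)=0 .$$

For small $r\in(0,C_0)$ and $\|u\|_\infty=r$, the maximum principle gives

$$\|T_0(u)\|_\infty\le\frac{r^{p-1}+\omega^2r}{\omega_a^2}<r .$$

The homotopy $I-sT_0$, $0\le s\le1$, then shows that $\deg(I-T_0,B_r,0)=1$. The two degrees differ, so $T_0$ has a nonzero fixed point $u$. The pair $(u,\Phi(u))$ is a smooth positive solution of (1). This completes the proof of the theorem. ∎

**Remark.** Outside the exceptional case, (2) was used only to ensure that $m_b>0$ on $M$, with $b$ as in Lemma 4. So for $p=6$, existence and the bound in part 3 hold under this weaker assumption alone.
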